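\documentclass[leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hypo}{Hypothesis}[section]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\Large Polygon Placement with Two Combs: A Short Proof of 5SUM Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polygon placement problem asks for the largest similar copy of a simple polygon $P$ inside a simple polygon $Q$. K\"unnemann and Nusser (SODA 2022) reduced 5SUM on $n$ numbers to this problem on $\Oh(n)$ vertices. Their polygons are wheels, and their proof follows the error in the rotation angle through the other three degrees of freedom.

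We give a short, self-contained proof of this theorem. Our polygons are two orthogonal combs with integer coordinates, and the argument has two steps:
\begin{itemize}[noitemsep]
\item A horizontal line cuts the prongs of a rotated comb in an exact affine image of their original positions. This makes the problem one-dimensional.
\item On the line, three copies of one gadget encode 5SUM.
\end{itemize}
The hardness therefore holds already for scaling and $x$-translation. With prongs in a second direction, the same two lemmas give a reduction from 7SUM. This bases the cubic lower bound on the 6SUM Hypothesis instead of the recently refuted 5SUM Hypothesis.
\end{abstract}

\section{Introduction}

Suppose that we may scale, rotate and translate a simple polygon $P$ with $p$ vertices. How large can we make it while keeping it inside a simple polygon $Q$ with $q$ vertices? Algorithms for such containment questions go back to Chazelle~\cite{Cha83}. Near-linear time is achievable when both polygons are convex and $p$ is constant~\cite{CH24}, but for general polygons the known running times are polynomials of high degree.

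Barequet and Har-Peled~\cite{BH01} explained part of this difficulty by showing that several fixed-size variants are 3SUM-hard in the sense of Gajentaan and Overmars~\cite{GO95}. K\"unnemann and Nusser~\cite{KN22} went beyond quadratic hardness. Their main lower bound~\cite[Theorem~1.5]{KN22} states that, under the 5SUM Hypothesis, the largest similar copy cannot be found in time $\Oh((p+q)^{3-\eps})$ for any $\eps>0$.

In their proof, each degree of freedom selects one summand. To let the rotation select a summand, they attach prongs to all sides of two regular $4n$-gons. They must then determine which prong enters which gadget, bound the deviation of the angle, and carry this error through the translation and the scaling, for two possible orientations. We show that the rotation does not need to select anything, and this removes all of these steps.

\paragraph{Further Related Work.}
Abrahamsen et al.~\cite{ABB26} reduce 5SUM to maximizing the \emph{overlap} of two polygons under translation. They store two of the five sets in one polygon and three in the other, as we will. Their lower bound for containment uses a single moving prong per comb and is based on 3SUM.

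Alman and Vassilevska Williams~\cite{AV26} recently refuted the 3SUM Hypothesis. Chan, Itakura, Ma and Yu~\cite{CIMY26} then refuted the $k$SUM Hypothesis for every odd $k$ with a randomized algorithm. What remains of the theorem of K\"unnemann and Nusser is thus the reduction, and this is what we prove. We make no use of these refutations. Fischer~\cite{Fis26} restores many 3SUM-based geometric lower bounds under a different hypothesis, but his note does not cover those of~\cite{KN22}.

\subsection{Our Results and Technical Overview}

A \emph{solution} for sets $A_1,\dots,A_k$ of integers is a choice of $a_i\in A_i$ with $a_1+\dots+a_k=0$. Throughout, the input sets are nonempty subsets of $\{-U,\dots,U\}$, where $U\ge1$, and $1\le m\le n$.

\begin{thm}\label{thm:five}
Given sets $A_1,A_2$ of size at most $m$ and $A_3,A_4,A_5$ of size at most $n$, we can construct in deterministic time $\Oh(n\log n)$ simple orthogonal polygons $P,Q$ with $p=\Oh(m)$, $q=\Oh(n)$ and integer coordinates bounded by $\mathrm{poly}(m,U)$, such that the following are equivalent:
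\begin{enumerate}[label=(\roman*),noitemsep]
\item The sets have a solution.
\item For some $\lambda\ge1$, the polygon $\lambda P$ can be $x$-translated into $Q$.
\item For some $\lambda\ge1$, the polygon $\lambda P$ can be rotated and translated into $Q$.
\end{enumerate}
In particular, for $0<\eps\le1$, an $\Oh((p+q)^{3-\eps})$-time algorithm for the largest similar copy yields an $\Oh(n^{3-\eps})$-time algorithm for 5SUM.
\end{thm}

The last sentence gives~\cite[Theorem~1.5]{KN22}. The case $m=1$, $A_1=A_2=\{0\}$ also gives the 3SUM hardness for $p=\Oh(1)$ of~\cite[Theorem~1.2]{KN22}.

We first encode 5SUM as the question of whether $\lambda X+t\subseteq Y$ for some $\lambda\ge1$ and $t\in\RR$, where $X$ and $Y$ are unions of intervals. The set $X$ consists of three equally spaced blocks, which we call \emph{rulers}. They are so far apart that $\lambda$ must be very close to $1$. Each ruler is then merely shifted, up to an error of $1$, and the three shifts form an arithmetic progression. The set $Y$ has a \emph{gate} for each ruler, which forces some mark of the ruler into some narrow slot. Every shift thus selects a mark and a slot. The slots encode three summands, and the marks of the outer rulers encode the other two.

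We then erect long prongs over $X$ and $Y$. If the first comb is scaled by $\lambda$ and tilted by an angle $\alpha$, a horizontal line across its prongs sees a translate of $(\lambda/\cos\alpha)X$. A tilt is therefore just another scaling factor, and it introduces no error.

\paragraph{Origin of the Ideas.}
The gate is adapted from Barequet and Har-Peled~\cite[Section~3]{BH01}, who use two long intervals to absorb all but one pair of points. They also turn interval sets into combs, for translations. Testing for an arithmetic progression with three scaled prongs is an idea of K\"unnemann and Nusser, as is using a large offset to make scaling nearly additive. The split into two and three sets appears in~\cite{ABB26}. Our contribution is to replace each of the three prongs by a ruler, which frees the rotation from encoding a summand, and then to eliminate the rotation by slicing.

\paragraph{Using the $y$-Translation.}
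K\"unnemann and Nusser prove 4SUM hardness by coupling the two axes through the scaling factor. Applying this idea to our gadgets gives the following additional result.

\begin{thm}\label{thm:seven}
The construction and equivalence of Theorem~\ref{thm:five} extend to seven sets, where $A_1,A_2,A_3$ have size at most $m$ and $A_4,\dots,A_7$ have size at most $n$, if arbitrary translations are allowed in~(ii). In particular, under the 6SUM Hypothesis, the largest copy cannot be found in time $\Oh((p+q)^{3-\eps})$ for any $\eps>0$, with or without rotation.
\end{thm}

Here the case $m=1$, $A_1=A_2=A_3=\{0\}$ recovers the 4SUM hardness for scaling and arbitrary translation with $p=\Oh(1)$ from~\cite[Section~6]{KN22}.

\subsection{Outlook and Open Problems}

When both polygons are large, our reductions encode $2d+1$ summands with $d=2$ or $d=3$ degrees of freedom, compared with $d+1$ summands in~\cite{KN22}. Can the rotation contribute two more? This would give a lower bound of $n^{4-o(1)}$ under the 8SUM Hypothesis. We treat only the $k$SUM hardness of the exact problem. The algorithm, the Orthogonal Vectors bound and the hardness of approximation in~\cite{KN22} are separate results that we do not revisit.

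\section{Preliminaries}

We fix notation, normalize the input, and prove the one geometric lemma that we need.

\subsection{Notation and Conventions}

Polygons are closed regions, and arithmetic on sets is elementwise. Scaling by $\lambda>0$, rotating by $\alpha$ and translating by $(\tau_1,\tau_2)$ is the map
\begin{equation}\label{eq:f}
f(x,y)=(cx-sy+\tau_1,\ sx+cy+\tau_2),\qquad c=\lambda\cos\alpha,\quad s=\lambda\sin\alpha .
\end{equation}
The only property of $c$ and $s$ that we use is $c^2+s^2=\lambda^2$.

\subsection{Hardness Assumptions}\label{sec:normal}

The $k$SUM problem asks whether $k$ sets of size $n$, with $U=n^k$, have a solution.

\begin{hypo}[$k$SUM Hypothesis]
$k$SUM cannot be solved in time $\Oh(n^{\lceil k/2\rceil-\eps})$ for any $\eps>0$.
\end{hypo}

To our knowledge, this remains open for even $k\ge4$.

In both reductions we first normalize the input. From each of the first two sets (the first three, for Theorem~\ref{thm:seven}) we subtract one of its elements, and we add the subtracted amounts to the last set. We then multiply all numbers by $40$. This preserves the existence of a solution. Afterwards, \emph{the first two (or three) sets contain $0$, and all numbers are multiples of $40$ in $[-V,V]$}, where $V=160U$.

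\subsection{A Basic Geometric Fact}

Let $h\ge2$ and $H=8h^2$. The \emph{comb} over a set $X\subseteq[-h,h]$ is
\[
C(X)=[-h,h]^2\ \cup\ \bigl(X\times[0,H]\bigr).
\]

\begin{lem}[Slicing Lemma]\label{lem:slice}
Suppose that $\pm h\in X$ and that $Y\subseteq\RR$ contains no interval of length $h$. Let $f$ be as in~\eqref{eq:f}, with $\lambda\ge1$ and $|s|\le 1/(2h)$. If
\[
f(C(X))\ \subseteq\ \bigl(\RR\times[-2h,2h]\bigr)\cup\bigl(Y\times[0,\infty)\bigr),
\]
then $\mu=\lambda^2/c$ satisfies $\mu\ge1$, and $\mu X+t\subseteq Y$ for some $t\in\RR$.
\end{lem}

\begin{proof}
For $x\in X$, consider the segment $T_x=f(\{x\}\times[0,H])$. Since $|c|\ge\lambda-|s|\ge1/2$, its vertical extent is $|c|H>4h$. Its lower end has height at least $-2h$, so its upper end has height greater than $2h$. Every point of $f(C(X))$ at such a height has its first coordinate in $Y$.

If $c<0$, the upper end of $T_x$ is $f(x,0)$. Then the whole segment from $f(-h,0)$ to $f(h,0)$ lies above height $2h$, and it projects to an interval of length $2h|c|\ge h$ in $Y$. This is impossible, so $0<c\le\lambda$ and $\mu\ge\lambda\ge1$.

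The heights of the upper ends differ by at most $2h|s|\le1$. Hence the horizontal line $y=\eta$ through the lowest of them meets every $T_x$, and $\eta>2h$. By~\eqref{eq:f}, the intersection point has first coordinate
\[
cx-s\cdot\frac{\eta-\tau_2-sx}{c}+\tau_1=\mu x+t,
\]
where $t$ does not depend on $x$. This number lies in $Y$ for every $x\in X$.
\end{proof}

\section{5SUM Lower Bound for Scaling, Translation, and Rotation}\label{sec:five}

This section proves Theorem~\ref{thm:five}. The input is normalized as in Section~\ref{sec:normal}.

\subsection*{Reduction.}

Set
\[
M=10V,\qquad R=5mM,\qquad L=R^2,\qquad h=L+R+1,\qquad H=8h^2 .
\]
Let $A\subseteq[-V,V]$ contain $0$ and have at most $m$ elements. To obtain the \emph{ruler} $S(A)$, place a mark at every multiple of $M$ in $[-R,R]$. Then, for $i=1,\dots,|A|$, add the $i$-th element of $A$ to the two marks $\pm2iM$. No two of these marks are adjacent, so consecutive marks of $S(A)$ are between $9V$ and $11V$ apart. The extreme marks are still $\pm R$, and we call the others \emph{inner} marks. Every mark is congruent modulo $M$ to an element of $A$.

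For $B\subseteq[-V,V]$, the \emph{gate} $G(B)$ has one narrow slot for each element of $B$, between two wide slots (see Figure~\ref{fig:gate}):
\[
G(B)=[-2R,-7V]\ \cup\ \bigl(B+[-3,3]\bigr)\ \cup\ [7V,2R].
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=.5cm,y=.42cm]
\fill[green!30] (-11,-1.5) rectangle (11,0);
\foreach \a/\b in {-10.5/-1.5,-.75/-.45,-.2/.1,.45/.75,1.5/10.5}
  \fill[green!30] (\a,0) rectangle (\b,4);
\fill[blue!65] (-11,-1.05) rectangle (11,-.5);
\foreach \a in {-4.0,-1.8,.6,2.6,4.7,7.0,9.2}
  \fill[blue!65] (\a-.07,-.5) rectangle (\a+.07,3);
\end{tikzpicture}
\caption{One ruler of $P$ (blue) in its gate of $Q$ (green), schematically. Some prong must enter a narrow slot, and the wide slots take the others.}
\label{fig:gate}
\end{figure}

Let $J=\{-1,0,1\}$, and choose
\begin{align*}
S_1&=S(A_1), & S_{-1}&=S(A_2), & S_0&=S(\{0\}),\\
B_1&=A_3, & B_{-1}&=A_4, & B_0&=-A_5/2 .
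\end{align*}
We place the mirrored rulers and the gates at the positions $jL$:
\begin{equation}\label{eq:XY}
X=\bigcup_{j\in J}\bigl(jL-S_j+[-1,1]\bigr),\qquad
Y=\bigcup_{j\in J}\bigl(jL+G(B_j)\bigr).
\end{equation}
The extreme points of $X$ are $\pm h$. The gates are disjoint, so $Y\subseteq[-2h,2h]$ contains no interval of length $h$. The two polygons are
\[
P=C(X),\qquad Q=[-2h,2h]^2\ \cup\ \bigl(Y\times[0,2H]\bigr).
\]

\subsection*{Correctness.}

The map $\varphi(x)=\lambda x+t$ shifts the point $jL$ by
\[
d_j=t+j(\lambda-1)L .
\]
As $\lambda\ge1$ and $t$ vary, $(d_{-1},d_0,d_1)$ ranges over all nondecreasing arithmetic progressions. The next lemma says that $\varphi$ places $X$ into $Y$ essentially when $d_j\in S_j+B_j$ for all $j$. We include $J=\{-1,1\}$ for use in Section~\ref{sec:seven}.

\begin{lem}[Ruler Lemma]\label{lem:ruler}
Let $J$ be $\{-1,0,1\}$ or $\{-1,1\}$. Define $X,Y$ by~\eqref{eq:XY} from any rulers $S_j$ and sets $B_j\subseteq[-V,V]$, and let $\lambda\ge1$.
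\begin{enumerate}[label=(\alph*),noitemsep]
\item If for each $j\in J$ we have $d_j=u_j+b_j$ with an inner mark $u_j\in S_j$ and $b_j\in B_j$, then $\varphi(X)\subseteq Y$.
\item If $\varphi(X)\subseteq Y$, then for each $j\in J$ there is $e_j\in S_j+B_j$ with $|d_j-e_j|\le4$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\varphi(jL-u)=jL+d_j-u-(\lambda-1)u$. Therefore, if $\lambda\le1+1/R$, then
\begin{equation}\label{eq:shift}
\bigl|\varphi(jL-u)-(jL+d_j-u)\bigr|\le1\qquad\text{for all }u\in S_j .
\end{equation}

(a) As $u_j$ is inner, $|d_j|\le R-8V$. Thus $\lambda-1=(d_1-d_{-1})/(2L)\le1/R$, and~\eqref{eq:shift} applies. Since $\lambda\le2$, the interval $jL-u+[-1,1]$ is mapped into $jL+(d_j-u)+[-3,3]$. For $u=u_j$, this is the narrow slot of $b_j$. For every other mark $u$, we have $8V\le|d_j-u|\le2R-8V$, so the image lies in a wide slot.

(b) Since $\pm(L+R)\in X$ and $Y\subseteq[-L-2R,L+2R]$, we have
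\[
(\lambda-1)(L+R)+|t|\le R .
\]
Hence $\lambda\le1+1/R$, and $\varphi$ moves no point of $[-L-R,L+R]$ by more than $R$. In particular, $\varphi(jL-R)\le jL\le\varphi(jL+R)$. Consecutive points of $\varphi(jL-S_j)$ are at most $11\lambda V<14V$ apart, so one of them, say $\varphi(jL-u)$, has distance less than $7V$ from $jL$. This point belongs to $Y$, so it lies in a narrow slot $jL+b+[-3,3]$ with $b\in B_j$. By~\eqref{eq:shift}, $|d_j-(u+b)|\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
(i)$\Rightarrow$(ii). Let $a_1,\dots,a_5$ be a solution, where $a_1$ is the $i$-th element of $A_1$ and $a_2$ is the $i'$-th element of $A_2$. Put
\[
d_1=(2iM+a_1)+a_3,\qquad d_{-1}=(-2i'M+a_2)+a_4,\qquad d_0=(i-i')M-a_5/2 .
\]
Then $d_{-1}<d_1$ and $d_1+d_{-1}-2d_0=a_1+\dots+a_5=0$, so these shifts come from some $\lambda\ge1$ and $t$. Lemma~\ref{lem:ruler}(a) gives $\lambda X+t\subseteq Y$. As $\pm h\in X$, this implies $\lambda h+|t|\le2h$, and in particular $\lambda\le2$. So the square and the prongs of $\lambda P+(t,0)$ lie in the square and the prongs of $Q$, respectively.

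(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $f(P)\subseteq Q$, with $f$ as in~\eqref{eq:f} and $\lambda\ge1$. The segment $f(\{h\}\times[0,H])$ has horizontal extent $|s|H$, and $Q$ has width $4h$. Thus $|s|\le1/(2h)$, and Lemma~\ref{lem:slice} gives $\mu X+t\subseteq Y$ for some $\mu\ge1$ and $t$. Apply Lemma~\ref{lem:ruler}(b) to this map, and let
\[
E=e_1+e_{-1}-2e_0 .
\]
The shifts form an arithmetic progression, so $|E|\le16$. As $E$ is a multiple of $20$, it is $0$. By the choice of the $S_j$ and $B_j$, the number $E$ is congruent modulo $M$ to a sum $a_1+\dots+a_5$ with $a_i\in A_i$. This sum has absolute value at most $5V<M$, so it is $0$ as well.

Each of $P$ and $Q$ is a square with disjoint rectangles attached to its top side, and hence a simple orthogonal polygon. There are $3(10m+1)$ rectangles for $P$ and at most $3(n+2)$ for $Q$. All coordinates are integers of magnitude $\Oh((mU)^4)$, and after sorting the input we can list the vertices in linear time. To solve 5SUM, take $m=n$, compute the largest scaling factor and compare it with $1$.\footnote{A precision of $\Oh(\log n)$ bits suffices, because a solution gives $\lambda=1+(d_1-d_{-1})/(2L)\ge1+1/L$.}
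\end{proof}

\section{7SUM Lower Bound for Scaling and Arbitrary Translation}\label{sec:seven}

For the extension, we use two rulers on each axis. The common scaling factor forces the difference $d_1-d_{-1}$ to be the same on both axes.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Normalize the input, keep the parameters of Section~\ref{sec:five}, and let $J=\{-1,1\}$. Define $(X,Y)$ and $(X',Y')$ by~\eqref{eq:XY} from
\begin{align*}
S_1&=S(A_1), & B_1&=A_4, & S_{-1}&=S(-A_2), & B_{-1}&=-A_5,\\
S'_1&=S(-A_3), & B'_1&=-A_6, & S'_{-1}&=S(\{0\}), & B'_{-1}&=A_7 .
\end{align*}
With $K=8hH$, let
\begin{align*}
P&=[-h,h]^2\ \cup\ \bigl(X\times[0,K]\bigr)\ \cup\ \bigl([0,H]\times X'\bigr),\\
Q&=[-2h,2h]^2\ \cup\ \bigl(Y\times[0,3K]\bigr)\ \cup\ \bigl([0,3H]\times Y'\bigr).
\end{align*}
These are squares with rectangles attached to their top and right sides. The bounds on the size and the construction time follow as before, with coordinates of magnitude $\Oh((mU)^6)$.

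(i)$\Rightarrow$(ii). Given a solution, let $i,i',i''$ be the indices of $a_1,-a_2,-a_3$ in $A_1,-A_2,-A_3$, and put
\begin{align*}
d_1&=(2iM+a_1)+a_4, & d_{-1}&=(-2i'M-a_2)-a_5,\\
d'_1&=(2i''M-a_3)-a_6, & d'_{-1}&=2(i''-i-i')M+a_7 .
\end{align*}
All four marks are inner, since $2|i''-i-i'|<5m$. We have $d_1-d_{-1}=d'_1-d'_{-1}>0$, so both pairs of shifts are realized with the same $\lambda\ge1$. Lemma~\ref{lem:ruler}(a) gives $\lambda X+t\subseteq Y$ and $\lambda X'+t'\subseteq Y'$. As before, $\lambda h+\max\{|t|,|t'|\}\le2h$, so the square of $\lambda P+(t,t')$ lies in the square of $Q$. Also $\lambda\le2$ and $|t|,|t'|\le h$, so its prongs lie in $Y\times[-h,3K]$ and $[-h,3H]\times Y'$. Both sets are contained in $Q$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $f(P)\subseteq Q$ with $\lambda\ge1$. Since $Q$ has width at most $4H$, we get $|s|\le4H/K=1/(2h)$. Thus Lemma~\ref{lem:slice} applies to $X$ and $Y$. It also applies to $X'$ and $Y'$ after exchanging the coordinate axes, which negates $s$ and preserves $c$. Hence
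\[
\mu X+t\subseteq Y\quad\text{and}\quad\mu X'+t'\subseteq Y'
\]
for some $t,t'$ and the same $\mu=\lambda^2/c\ge1$. The shifts of these two maps satisfy $d_1-d_{-1}=2(\mu-1)L=d'_1-d'_{-1}$. With the numbers from Lemma~\ref{lem:ruler}(b), let $E=e_1-e_{-1}-e'_1+e'_{-1}$. Again $E$ is a multiple of $20$ with $|E|\le16$, so $E=0$. It is congruent modulo $M$ to a sum $a_1+\dots+a_7$ with $a_i\in A_i$, and this sum is $0$ because $7V<M$.

Finally, 6SUM is the special case $A_1=\{0\}$, $m=n$, which gives the stated lower bound.
\end{proof}

\end{document}
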